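\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Continuity of Orlicz-Sobolev mappings]{A short proof of the Goldstein--Haj\l{}asz theorem on Orlicz-Sobolev mappings of finite distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldstein and Haj\l{}asz discovered that, slightly below the Sobolev class $W^{1,n}$, continuity of mappings of finite distortion between $n$-manifolds depends on the topology of the target. We give a short proof of their theorem. Both local integrability of the Jacobian and continuity are read off from a single degree identity for Lipschitz mappings, tested against two weights. The argument needs neither trace theory nor the Euclidean continuity theorem. We also give a direct construction of the discontinuous mappings, with almost everywhere positive Jacobian on an arbitrary domain manifold.
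\end{abstract}

\maketitle

\section{Introduction}

In what follows $M$ and $N$ are smooth, oriented Riemannian manifolds without boundary, both of dimension $n\geq 2$. The manifold $N$ is compact, connected and isometrically embedded in $\R^k$.

A Sobolev mapping $f$ has \emph{finite distortion} if $|Df|^n\leq KJ_f$ a.e.\ for some finite function $K\geq 0$. Equivalently, $J_f\geq 0$ a.e., and $Df=0$ a.e.\ on the set $\{J_f=0\}$. By a theorem of Vodop'janov and Gol'd\v{s}te\u{\i}n \cite{VG}, such mappings from a domain in $\R^n$ into $\R^n$ are continuous if they belong to $W^{1,n}$. Iwaniec, Koskela and Onninen \cite{IKO} reached the same conclusion in larger, Orlicz-Sobolev spaces, while Goldstein, Haj\l{}asz and Pakzad \cite{GHP} proved it for the class $W^{1,n}(M,N)$. These two extensions cannot always be combined, and Goldstein and Haj\l{}asz \cite{GH} showed that the obstruction is topological.

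To state their result, let $P:[0,\infty)\to[0,\infty)$ be a \emph{doubling Young function}: convex and strictly increasing, with $P(0)=0$ and $P(2t)\leq CP(t)$. The class $W^{1,P}(M,N)$ consists of all $f\in W^{1,1}_{\rm loc}(M,\R^k)$ with values in $N$ and with $\int_M P(|Df|)<\infty$. We will refer to three conditions:
\begin{gather}
t^{-\alpha}P(t)\ \text{is non-decreasing for some }\alpha\in(n-1,n),\label{growth}\\
\int_1^\infty\frac{P(t)}{t^{n+1}}\,dt=\infty,\label{div}\\
P(t)/t^n\to 0\quad\text{as }t\to\infty.\label{small}
\end{gather}
All of them hold for $P(t)=t^n/\log(e+t)$. A \emph{rational homology sphere} is a closed $n$-manifold whose de~Rham cohomology is that of $\Sph^n$. We write $\tilde N$ for the universal cover of $N$, and call a Sobolev mapping continuous if it has a continuous representative. The purpose of this note is to give a simpler proof of the following result, which contains \cite[Theorem~3]{GH}.

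\begin{theorem}\label{T1}
Let $P$ be a doubling Young function.
\begin{itemize}
\item[a)] If $P$ satisfies \eqref{growth} and \eqref{div}, and $\tilde N$ is not a rational homology sphere, then every mapping of finite distortion in $W^{1,P}(M,N)$ is continuous.
\item[b)] If $P$ satisfies \eqref{small}, and $\tilde N$ is homeomorphic to $\Sph^n$ (diffeomorphic, if $n=4$), then $W^{1,P}(M,N)$ contains a discontinuous mapping with $J_f>0$ a.e. In particular, this mapping has finite distortion.
\end{itemize}
\end{theorem}

Part a) is an immediate consequence of the next theorem, which contains the two other main results of \cite{GH}.

\begin{theorem}\label{T2}
Let $P$ be a doubling Young function satisfying \eqref{growth} and \eqref{div}, and let $f\in W^{1,P}(M,N)$ satisfy $J_f\geq 0$ a.e.
\begin{itemize}
\item[a)] If $\tilde N$ is not a rational homology sphere, then $J_f\in L^1_{\rm loc}(M)$.
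\item[b)] If $f$ has finite distortion and $J_f\in L^1_{\rm loc}(M)$, then $f$ is continuous.
\end{itemize}
\end{theorem}

\begin{remark}
The statements are slightly stronger than in \cite{GH}. There, the examples with positive Jacobian are constructed only when $M$ is a ball, and the continuity results assume in addition that $P(t)\leq Ct^n$ for large $t$. Like \cite{GH}, we leave the remaining rational homology spheres undecided. Connectedness of $N$ is no restriction in Theorem~\ref{T2}\,b), since a Sobolev mapping sends almost all of a ball into one component.
\end{remark}

In \cite{GH} the two parts of Theorem~\ref{T2} are proved by separate gluing arguments. Each extends the trace of $f$ from a small sphere to a $W^{1,n}$ mapping, which requires an embedding into the fractional space $W^{1-1/n,n}$, and then approximates the glued mapping by Lipschitz ones. Part b) requires also a retraction of $N$ with a ball removed onto another ball, and it ends with an appeal to the Euclidean theorem of \cite{IKO}. The counterexample rests on a mapping of infinite degree taken from \cite{HIMO}.

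None of these tools is used here. We approximate first, so that only Lipschitz mappings have to be extended, and for them a cone will do. The Jacobian of the cone is small, because one of its $n$ partial derivatives is controlled by the oscillation on the sphere. We then write the degree formula with a weight $w$ on $N$. The weight $w=1$ gives integrability of the Jacobian. A weight that vanishes on the cone shows that $f$ has small oscillation in a ball, which is continuity itself. For the counterexample we pack $M$ with balls and map each of them onto $N$ at an arbitrarily small cost in energy.

Several ideas are borrowed. The use of $N$-valued Lipschitz truncations together with the degree of mappings from $\Sph^n$ comes from \cite{GH}; the truncation method goes back to \cite{AF}. Lemmas~\ref{L:degree}, \ref{L:tail} and~\ref{L:lip} are versions of results in \cite{GH0}, \cite{HIMO} and \cite{GH}, respectively, and we prove them in full. The choice of the second weight follows the Euclidean proof of weak monotonicity \cite{VG,IKO}; see \cite{KO} for related weighted identities. That concentration makes the Orlicz energy small was observed in \cite{HIMO,GH0}. Apart from textbook facts, we quote only Sullivan's theorem on Lipschitz structures. As in \cite{GH}, it serves solely to cover exotic spheres in Theorem~\ref{T1}\,b).

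Sections~\ref{S:RHS}--\ref{S:Orlicz} contain the topological and analytic preliminaries. Theorem~\ref{T1}\,b) is proved in Section~\ref{S:disc}, and Theorem~\ref{T2} in Section~\ref{S:proof}.

\subsection{Notation}
We write $B(r)$ and $S(r)$ for the open ball and the sphere of radius $r$ centered at $0\in\R^n$, and $\BB^n=B(1)$. The measure of a set is $|E|$, the barred integral is the average, and $|Df|$ is the operator norm. We fix $\delta>0$ such that the nearest point projection $\pi$ onto $N$ is smooth, with bounded derivative, on the closed $\delta$-neighborhood of $N$ in $\R^k$. When \eqref{growth} is assumed, we also fix an exponent $\beta$ with
$$
n-1<\beta<\alpha .
$$
In Sections~\ref{S:Sobolev}, \ref{S:Orlicz} and~\ref{S:proof}, constants $C,C_1,C_2$ depend only on $n$, $\beta$ and $N\subset\R^k$.

\section{Rational homology spheres}\label{S:RHS}

The assumption on $\tilde N$ in Theorem~\ref{T2} is used only through the following lemma. Its last assertion is the elementary half of \cite[Theorem~2.1]{GH0}. The facts about differential forms needed in the proof can be found in \cite{BT}.

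\begin{lemma}\label{L:degree}
If $g:\R^n\to N$ is Lipschitz and constant outside a compact set, then there is an integer $d$ such that
\begin{equation}\label{degree}
\int_{\R^n}w(g)\,J_g=d\int_N w\qquad\text{for all continuous }w:N\to\R.
\end{equation}
If $d\neq 0$, then $\tilde N$ is a rational homology sphere.
\end{lemma}

\begin{proof}
If $g$ is smooth, we regard it as a mapping of $\Sph^n=\R^n\cup\{\infty\}$, and \eqref{degree} is the usual formula for its degree $d$. In general, mollify $g$ and compose with $\pi$. The resulting smooth mappings are constant outside a fixed ball and converge uniformly to $g$, while their derivatives are bounded and converge a.e.\ to $Dg$. So the left hand sides of \eqref{degree} converge. Taking $w=1$ we see that the degrees converge, hence are eventually constant. This proves \eqref{degree} and reduces the last assertion to the smooth case.

Let $d\neq0$ and lift $g$ to $\tilde g:\Sph^n\to\tilde N$. If $\omega$ is the lifted volume form, then $\int_{\Sph^n}\tilde g^*\omega=d\,|N|\neq0$, so $\omega$ is not exact. Every $n$-form on a connected non-compact $n$-manifold is exact. Hence $\tilde N$ is compact, and $\deg\tilde g\neq 0$. Let $a$ be a closed form on $\tilde N$ of degree $0<\ell<n$. Then $\tilde g^*a$ is exact, so for every closed $(n-\ell)$-form $b$,
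$$
\deg\tilde g\int_{\tilde N}a\wedge b=\int_{\Sph^n}\tilde g^*a\wedge\tilde g^*b=0.
$$
By Poincar\'e duality, $a$ is exact.
\end{proof}

\section{Sobolev spaces}\label{S:Sobolev}

We recall three classical inequalities. The Hardy--Littlewood maximal function of a non-negative $h\in L^1(\R^n)$ satisfies the weak type estimate \cite[Chapter~I]{Stein}
\begin{equation}\label{weak}
|\{\MM h>2t\}|\leq\frac Ct\int_{\{h>t\}}h,\qquad t>0.
\end{equation}
If $\Omega\subset\R^n$ is a ball, $f\in W^{1,1}(\Omega,\R^k)$ and $h=|Df|\chi_\Omega$, then there is a null set $Z$ such that \cite{AF,HM}
\begin{equation}\label{pointwise}
|f(x)-f(y)|\leq C|x-y|\big(\MM h(x)+\MM h(y)\big),\qquad x,y\in\Omega\setminus Z.
\end{equation}
Finally, since $\beta>n-1$, a Lipschitz mapping $u:S(r)\to\R^k$ satisfies Morrey's inequality \cite[Lemma~2.19]{HK}
\begin{equation}\label{morrey}
\diam u(S(r))\leq Cr\Big(\fint_{S(r)}|Du|^\beta\Big)^{1/\beta}.
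\end{equation}

\section{Orlicz-Sobolev spaces}\label{S:Orlicz}

In this section $\Omega\subset\R^n$ is a ball, $P$ satisfies \eqref{growth} and \eqref{div}, $f\in W^{1,P}(\Omega,N)$, and $h=|Df|\chi_\Omega$. These two conditions on $P$ are needed only in the next lemma, a variant of \cite[Proposition~4.7]{HIMO}. Working with $\beta<\alpha$ reduces its proof to one computation.

\begin{lemma}\label{L:tail}
There is an increasing sequence $t_i\to\infty$ such that
$$
\tau_i:=t_i^{\,n-\beta}\int_{\{h>t_i\}}h^\beta\to0.
$$
\end{lemma}

\begin{proof}
By \eqref{growth}, $P(t)\leq P(h)(t/h)^\alpha$ for $0<t\leq h$. Thus Fubini's theorem gives
$$
\int_1^\infty\Big(t^{n-\beta}\int_{\{h>t\}}h^\beta\Big)\frac{P(t)}{t^{n+1}}\,dt
=\int_{\{h>1\}}h^\beta\int_1^{h}\frac{P(t)}{t^{\beta+1}}\,dt\,dx
\leq\int_\Omega\frac{P(h)}{\alpha-\beta}<\infty.
$$
In view of \eqref{div}, the expression in parentheses has lower limit zero as $t\to\infty$.
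\end{proof}

The following approximation is taken, with its proof, from \cite[Section~4]{GH}.

\begin{lemma}\label{L:lip}
There are a decreasing sequence of sets $E_i\subset\Omega$ and Lipschitz mappings $f_i:\Omega\to N$ such that $f_i=f$ and $Df_i=Df$ a.e.\ in $\Omega\setminus E_i$, and
\begin{equation}\label{error}
\int_{E_i}\big(1+|Df_i|^n\big)\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_i=\Omega\cap\{\MM h>2t_i\}$. By \eqref{weak},
$$
t_i^n|E_i|\leq Ct_i^{n-1}\int_{\{h>t_i\}}h\leq C\tau_i\to0.
$$
By \eqref{pointwise}, $f$ is $Ct_i$-Lipschitz on $G_i=\Omega\setminus(E_i\cup Z)$. Extend it from this set, coordinatewise, to a $Ct_i$-Lipschitz mapping $F_i:\Omega\to\R^k$. For large $i$, every point of $\Omega$ lies within distance $C|E_i|^{1/n}$ of $G_i$, so
$$
\sup_\Omega\dist(F_i,N)\leq Ct_i|E_i|^{1/n}\to0.
$$
After discarding finitely many indices we may put $f_i=\pi\circ F_i$. Then $|Df_i|\leq Ct_i$, which gives \eqref{error}. Also $f_i=f$ on $G_i$, and hence $Df_i=Df$ a.e.\ on $G_i$.
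\end{proof}

\section{Discontinuous mappings in $W^{1,P}(M,N)$}\label{S:disc}

Let $\sigma:\R^n\to\Sph^n\setminus\{q\}$ be the inverse stereographic projection, with $\Sph^n$ oriented so that $J_\sigma>0$. For $0<\lambda\leq1$ define
$$
b_\lambda(x)=\sigma\Big(\frac{x}{\lambda(1-|x|)}\Big)\quad\text{if }|x|<1,
\qquad b_\lambda(x)=q\quad\text{if }|x|=1.
$$
This mapping is continuous, and it is an orientation preserving $C^1$ diffeomorphism of $\BB^n$ onto $\Sph^n\setminus\{q\}$.

\begin{lemma}\label{L:bubble}
Each $b_\lambda$ is Lipschitz. If $P$ satisfies \eqref{small}, then
$$
\int_{\BB^n}\big(|Db_\lambda|+P(|Db_\lambda|)\big)\to0\qquad\text{as }\lambda\to0.
$$
\end{lemma}

\begin{proof}
Since $|D\sigma(y)|=2/(1+|y|^2)$ and $\lambda+|x|\leq\lambda(1-|x|)+2|x|$, we have
$$
|Db_\lambda(x)|\leq\frac{2\lambda}{\lambda^2(1-|x|)^2+|x|^2}\leq\frac{10\lambda}{(\lambda+|x|)^2}.
$$
Thus $b_\lambda$ is Lipschitz. The right hand side is at most $10/|x|$, so $\int|Db_\lambda|\to0$ by dominated convergence. The substitution $x=\lambda y$ shows that $\int|Db_\lambda|^n$ is bounded independently of $\lambda$. It remains to note that, by \eqref{small} and convexity, for every $\eps>0$ there is $C_\eps$ with $P(t)\leq C_\eps t+\eps t^n$ for all $t\geq0$.
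\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\,b)]
There is a bi-Lipschitz homeomorphism $\Sph^n\to\tilde N$. For $n=4$ this follows from the hypothesis. For $n\neq4$ it follows from Sullivan's theorem \cite{Sullivan,TV}: closed smooth manifolds of dimension other than $4$ that are homeomorphic are bi-Lipschitz homeomorphic. The Jacobian of such a homeomorphism is a.e.\ non-zero, and its sign is the local degree, which is constant. Composing with the covering map, and with a reflection if necessary, we obtain a Lipschitz mapping $\Phi:\Sph^n\to N$ with $J_\Phi>0$ a.e. Let $p=\Phi(q)$.

Fix $x_0\in M$. By the Vitali covering theorem, almost all of $M$ is covered by pairwise disjoint closed geodesic balls $B_1,B_2,\ldots$ such that $\diam B_j\leq\dist(x_0,B_j)$, each of them so small that there is an orientation preserving diffeomorphism $\psi_j:B_j\to\overline{\BB^n}$. Define Lipschitz mappings $u_j:M\to N$ by
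$$
u_j=\Phi\circ b_{\lambda_j}\circ\psi_j\quad\text{in }B_j,\qquad u_j=p\quad\text{in }M\setminus B_j.
$$
By Lemma~\ref{L:bubble} and the doubling condition, we can choose $\lambda_j$ so that
$$
\int_M\big(|Du_j|+P(|Du_j|)\big)\leq2^{-j}.
$$
Let $f=p+\sum_j(u_j-p)$. The partial sums take values in $N$ and converge pointwise, and their derivatives converge in $L^1$. Hence $f\in W^{1,1}_{\rm loc}$, with $f=u_j$ and $Df=Du_j$ a.e.\ in $B_j$. It follows that $f\in W^{1,P}(M,N)$ and $J_f>0$ a.e.

For every $s>0$, the ball of radius $s$ about $x_0$ meets some $B_j$, and then the ball of radius $2s$ contains this $B_j$. On $B_j$ the mapping $f$ is continuous and has image $\Phi(\Sph^n)$. So its essential oscillation in every neighborhood of $x_0$ is at least $\diam\Phi(\Sph^n)>0$, and no representative of $f$ is continuous at $x_0$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S:proof}

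Both assertions are local. Since $P$ is doubling, we may pass to an orientation preserving chart and assume that $f\in W^{1,P}(\Omega,N)$, where $\Omega$ is a Euclidean ball and the point under consideration is its center $0$. Let $t_i,\tau_i,E_i,f_i$ be as in Lemmas~\ref{L:tail} and~\ref{L:lip}.

\medskip
\noindent\emph{Step 1. Spheres with small image.}
Fix a small $\eps>0$ and put $\rho=\eps/t_j$, where $j$ is so large that $B(\rho)\subset\Omega$ and $\tau_j\leq\eps^n$. Note that $\rho$ can be taken as small as we wish. Splitting the integral at the level $|Df|=t_j$, we get
$$
\int_{B(\rho)}|Df|^\beta\leq|B(\rho)|\,t_j^\beta+\tau_j\,t_j^{\beta-n}\leq C\eps^\beta\rho^{n-\beta}.
$$
From now on $\eps$ and $\rho$ are fixed and $i\to\infty$. By \eqref{error}, the same bound, with a larger $C$, holds for $Df_i$ when $i$ is large. Integrating in polar coordinates, we find $r_i\in(\rho/2,\rho)$ such that $f_i$ is differentiable a.e.\ on $S(r_i)$ and
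\begin{equation}\label{sphere}
\fint_{S(r_i)}|Df_i|^\beta\leq C(\eps/\rho)^\beta.
\end{equation}
By \eqref{morrey}, $\diam f_i(S(r_i))\leq C\eps$. As $N$ is compact, after passing to a subsequence there is one point $p\in N$ such that
$$
|f_i-p|\leq\eta:=C_1\eps\quad\text{on }S(r_i)\text{ for all }i.
$$
We take $\eps$ so small that $\eta\leq\delta$.

\medskip
\noindent\emph{Step 2. The degree identity.}
Define a Lipschitz mapping $g_i:\R^n\to N$ by $g_i=f_i$ in $B(r_i)$, $g_i=p$ outside $B(2r_i)$, and
$$
g_i(s\theta)=\pi\Big(p+\Big(2-\frac{s}{r_i}\Big)\big(f_i(r_i\theta)-p\big)\Big),
\qquad r_i\leq s\leq2r_i,\quad|\theta|=1.
$$
Since $|\pi(z)-z|\leq|z-p|$, we have
\begin{equation}\label{near}
|g_i-p|\leq2\eta\quad\text{outside }B(r_i).
\end{equation}
In the annulus, the radial derivative of $g_i$ is bounded by $C\eta/r_i$, and the $n-1$ tangential derivatives are bounded by $C|Df_i(r_i\theta)|$. Therefore \eqref{sphere} and H\"older's inequality give
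\begin{equation}\label{cone}
\int_{\R^n\setminus B(r_i)}|J_{g_i}|\leq C\eta\,r_i^{n-1}\fint_{S(r_i)}|Df_i|^{n-1}\leq C_2\eps^n.
\end{equation}
Let $d_i$ be the integer associated with $g_i$ by Lemma~\ref{L:degree}. By \eqref{error}, the set $B(r_i)\cap E_i$ contributes $o(1)$ to the integral in \eqref{degree}. Thus, for each continuous $w:N\to\R$,
\begin{equation}\label{key}
d_i\int_Nw=\int_{B(r_i)\setminus E_i}w(f)\,J_f+\int_{\R^n\setminus B(r_i)}w(g_i)\,J_{g_i}+o(1).
\end{equation}

\medskip
\noindent\emph{Step 3. The constant weight.}
For $w=1$, \eqref{key} and \eqref{cone} yield
\begin{equation}\label{one}
\Big|\,d_i|N|-\int_{B(r_i)\setminus E_i}J_f\,\Big|\leq C_2\eps^n+o(1).
\end{equation}
If $\tilde N$ is not a rational homology sphere, then $d_i=0$ by Lemma~\ref{L:degree}. Since $J_f\geq0$ and the sets $E_i$ decrease to a null set, monotone convergence gives $\int_{B(\rho/2)}J_f\leq C_2\eps^n$. This proves a).

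Under the assumptions of b), we choose $\eps$, and then $\rho$, so small that
$$
C_2\eps^n+\int_{B(\rho)}J_f<|N|.
$$
As $d_i$ is an integer, \eqref{one} forces $d_i=0$ for all large $i$.

\medskip
\noindent\emph{Step 4. A weight vanishing on the cone.}
Still under the assumptions of b), take
$$
w(y)=\max\{|y-p|-2\eta,\,0\}.
$$
The left hand side of \eqref{key} is zero for large $i$, and the last integral is zero by \eqref{near}. Since $w(f)J_f\geq0$, monotone convergence shows that
$$
w(f)\,J_f=0\quad\text{a.e.\ in }B(\rho/2).
$$
Consider the Sobolev function $u=w\circ f$ on $B(\rho/2)$. Almost everywhere on $\{u>0\}$ we have $J_f=0$, hence $Df=0$ by finite distortion, and hence $Du=0$. Also $Du=0$ a.e.\ on the level set $\{u=0\}$. Thus $u$ is constant. If the constant is zero, then $|f-p|\leq2\eta$ a.e.\ in $B(\rho/2)$. If it is positive, then $Df=0$ a.e.\ and $f$ is constant in that ball. In both cases the essential oscillation of $f$ in $B(\rho/2)$ is at most $4C_1\eps$.

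We have shown that every point has neighborhoods in which the essential oscillation of $f$ is arbitrarily small. Consequently the averages of $f$ over shrinking balls converge at every point to a continuous mapping, and by the Lebesgue differentiation theorem this mapping equals $f$ a.e. This proves b), and with it Theorem~\ref{T1}\,a).
\hfill$\Box$

\end{document}
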